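\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zm}{Z_{\min}}
\newcommand{\G}{\Gamma}
\newcommand{\para}[2]{\par\medskip\noindent{\bf #1. #2}\ }
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\diamondsuit$\par}

\begin{document}

\title{Resolution Graphs and Zariski's Multiplicity Question for Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the topological invariance of the multiplicity for isolated surface singularities in $\C^3$. The resolution graph gives a lower and an upper bound for the multiplicity, and we show that the upper bound is attained whenever the initial form has a simple factor. Together with A'Campo's formula, this proves that multiplicity three is a topological invariant. It also shows that in any counterexample to Zariski's question, the germ of smaller multiplicity has an initial form whose factors are all repeated and whose complement in $\PP^2$ has Euler characteristic zero. If the tangent cone is reduced, or if it is arbitrary and the next term of the equation is general, then the oriented link alone determines the multiplicity and the homeomorphism type of the tangent cone, among all isolated hypersurface singularities. The question is not settled in full.
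\end{abstract}

\maketitle

\subsection*{Introduction.}

Let $f:(\C^3,0)\to(\C,0)$ define an isolated singularity $X=\{f=0\}$. Write
$$f=f_m+f_{m+1}+\cdots,\qquad f_m=\prod_i g_i^{\,n_i}\neq 0,$$
where $f_j$ is homogeneous of degree $j$ and the $g_i$ are distinct irreducible forms, of degrees $d_i$. Thus $m=m(f)$ is the multiplicity. Set $C_i=\{g_i=0\}\subset\PP^2$ and $C=\bigcup_i C_i$. A second germ $f'$ will always have an isolated singularity too, and its invariants will carry a prime. We call $f$ and $f'$ {\em topologically equivalent} if some homeomorphism of $(\C^3,0)$ sends $X$ onto $X'$.

Zariski \cite{Za} asked, in every dimension, whether topologically equivalent germs have the same multiplicity. The answer is yes for plane curves, and in families of isolated singularities \cite{FP}. Counterexamples in $\C^4$ and in high dimension have recently been announced \cite{O1,O2}, while the case of $\C^3$ is open (see \cite{Sam}). For surfaces, the answer is known to be positive in multiplicity one \cite{Mu} and two \cite{NA}, for small arithmetic genus \cite{Ya}, and in the weighted homogeneous case \cite{XY}. It is also known when {\em both} germs lie in a special class, for instance suspensions of irreducible curves \cite{MN}, or Newton non-degenerate germs with rational homology sphere links \cite{BN}. See \cite{Ey} for a survey.

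A surface singularity has two computable topological invariants: its resolution graph and its monodromy. N\'emethi \cite{Ne} computes the graphs of cyclic coverings and relates them to the monodromy, and \cite{MN} asks how much of an equation can be recovered from its graph. The present article recovers the multiplicity, with no assumption on the second germ.

Call the form $f_m$ {\em exceptional} if $n_i\geq2$ for every $i$ and $\chi(\PP^2\setminus C)=0$. An irreducible curve has $\chi(C)\leq 2$, so an exceptional form has at least two distinct factors, and its degree is at least four. Up to a linear change of coordinates, the only exceptional forms of degree at most five are $x^2y^2$ and $x^2y^3$.

\medskip\noindent{\bf Theorem A.} {\em If $f$ and $f'$ are topologically equivalent and $m(f)<m(f')$, then the initial form of $f$ is exceptional.}

\medskip\noindent{\bf Theorem B.} {\em Let $f'$ be topologically equivalent to $f$. Then $m(f')=m(f)$ in each of the following cases.

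(a) $m(f)\leq 3$.

(b) The initial form $f_m$ is reduced.

(c) The form $f_m$ is arbitrary and $f_{m+1}$ is general.

(d) The form $f_m$ is not exceptional, and $f=f_m+f_{m+k}+f_{m+k+1}+\cdots$ for some $k\geq1$, with $f_{m+k}$ general.}

\medskip
Here ``general'' is the explicit transversality condition (2.6). The terms of higher degree are unrestricted. Case (b) contains all superisolated and L\^e--Yomdin singularities. By (c), over every tangent cone the answer is positive for a dense open set of $(m+1)$-jets.

In cases (b) and (c) the embedding is not needed. We also obtain a positive answer there to Zariski's Problem B \cite{Za}, which asks whether the projectivized tangent cones are homeomorphic. That problem has a negative answer in general \cite{FB}.

\medskip\noindent{\bf Theorem C.} {\em Let $f$ be as in (b) or (c), and assume only that the links of $f$ and $f'$ are homeomorphic as oriented $3$-manifolds. Then $m(f')=m(f)$. Moreover, there is a homeomorphism $C\to C'$ which preserves the degree and the multiplicity of each component, and the affine tangent cones are homeomorphic.}

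\medskip
The arguments are short, and several ingredients are classical. The lower bound for the multiplicity is due to Wagreich \cite{Wa}, and the use of Lefschetz numbers to A'Campo \cite{AC}. Laufer \cite{La} and Yau \cite{Ya} obtained topological upper bounds from the canonical cycle, and the adjunction computation (2.2) belongs to the same circle of ideas. Our contribution is to read the resulting inequality coefficient by coefficient on the minimal resolution, and to prove that it is attained in (2.5) and (2.7). This is what allows the second germ to be arbitrary.

Section 1 attaches two numbers to a resolution graph. Section 2 compares them with the multiplicity. Section 3 proves the three theorems, and ends with an example which our method leaves undecided.

\section{Two numbers attached to a resolution graph}

In this section $(X,0)$ is any normal surface singularity which is not smooth. We first recall what we need about cycles, and then define the two numbers.

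\subsection*{Cycles on a resolution.}

\para{1.1}{Notations.}
Let $Y\to X$ be a resolution, not necessarily with normal crossings. A {\em cycle} is a rational combination $D=\sum D(E)\,E$ of the irreducible exceptional curves. It is {\em anti-nef} if $D\cdot E\leq0$ for every $E$. The intersection form is negative definite \cite{Mu}. The {\em canonical cycle} $Z_K$ is defined by $Z_K\cdot E=-K_Y\cdot E$ for all $E$.

The {\em fundamental cycle} $\Zm$ is the smallest non-zero anti-nef cycle with integer coefficients, and all its coefficients are positive \cite{Ar}.

We write $Y_0$ for the minimal resolution, and $\G(X)$ for the dual graph of the minimal good resolution, decorated with genera and self-intersections.

\para{1.2}{Lemma.}
{\em (a) Let $S$ be a set of exceptional curves. If a cycle $D$ satisfies $D(E)\geq0$ for $E\notin S$ and $D\cdot E\leq0$ for $E\in S$, then $D\geq0$.

(b) If $W_1\geq W_2$ are anti-nef, then $-W_1^2\geq-W_2^2$, with equality only when $W_1=W_2$.

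(c) For any resolution $Y$, with its natural map $\rho:Y\to Y_0$, the fundamental cycle of $Y$ is the pull-back of that of $Y_0$.}

\pf (a) Write $D=D_+-D_-$ with $D_\pm$ effective and without common components. Then $D_-$ is supported on $S$, so
$$0\geq D\cdot D_-=D_+\cdot D_--D_-^2\geq-D_-^2.$$
Hence $D_-=0$.

(b) We have $-W_1^2+W_2^2=-(W_1-W_2)^2-2(W_1-W_2)\cdot W_2$. Both terms on the right are non-negative, and the first vanishes only if $W_1=W_2$.

(c) Let $W$ and $W_0$ be the two fundamental cycles. Since $\rho^*W_0$ is anti-nef, $W\leq\rho^*W_0$. By the projection formula $\rho_*W$ is anti-nef, and it is non-zero, so $\rho_*W\geq W_0$. Part (a), with $S$ the set of curves contracted by $\rho$, gives $W-\rho^*\rho_*W\geq0$. Hence $W\geq\rho^*W_0$. \done

\subsection*{The numbers $\nu_-$ and $\nu_+$.}

\para{1.3}{Definition.}
{\em With all cycles taken on the minimal resolution $Y_0$, set
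$$\nu_-(X)=-\Zm^2,\qquad \nu_+(X)=2+\min_{E\subset Y_0}\frac{Z_K(E)}{\Zm(E)}.$$}

By (1.2c), $\nu_-$ can be computed on any resolution. For $\nu_+$ it matters that only the curves of $Y_0$ are used, since further blow-ups may lower the minimum.

\para{1.4}{Lemma.}
{\em An isomorphism $\G(X)\cong\G(X')$ induces a bijection between the exceptional curves of $Y_0$ and $Y_0'$ which preserves intersection numbers, $Z_K$ and $\Zm$. In particular, $\nu_\pm(X)=\nu_\pm(X')$.}

\pf The graph gives the intersection matrix and, by adjunction, the numbers $K\cdot E$. One reaches $Y_0$ by successively contracting curves $E$ with $E^2=K\cdot E=-1$. Such a contraction replaces $D_1\cdot D_2$ by $D_1\cdot D_2+(D_1\cdot E)(D_2\cdot E)$, and $K\cdot D$ by $K\cdot D-D\cdot E$. So the same contractions can be carried out for $X$ and $X'$, with the same numerical result. These numbers determine $Z_K$ and $\Zm$. \done

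\section{The multiplicity and the resolution graph}

From now on $X=\{f=0\}\subset\C^3$, and in this section $m\geq2$. The singularity is normal, being an isolated hypersurface singularity of dimension two. We prove that $\nu_-\leq m\leq\nu_+$, and then give a criterion for equality on each side.

\subsection*{The blow-up of the origin.}

\para{2.1}{-- The resolution $Y$.}
Let $X_1$ be the strict transform of $X$ under the blow-up of the origin of $\C^3$. In the chart $(t,u,v)\mapsto(t,tu,tv)$ its equation is
$$F=f_m(1,u,v)+t\,f_{m+1}(1,u,v)+t^2f_{m+2}(1,u,v)+\cdots=0,$$
and the other charts are analogous. The exceptional curve of $X_1$ is $C$, and $X_1$ is smooth outside $C$.

Let $\overline X_1$ be the normalization of $X_1$, and let $Y$ be the minimal resolution of $\overline X_1$. Then $Y$ is a resolution of $X$, so it maps onto $Y_0$. The maximal ideal of $X$ pulls back to an invertible sheaf $\mathcal O_Y(-Z)$, and $Z(E)$ is the order of $t$ along $E$. This sheaf is also the pull-back of $\mathcal O_{\PP^2}(1)$. Hence $Z$ is anti-nef, and $Z\geq\Zm$. Moreover, by \cite{Wa},
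$$-Z^2=m.$$

Call an exceptional curve $E\subset Y$ {\em dominant} if it maps onto some $C_i$. There are two possibilities for a curve $E$.
\begin{itemize}
\item If $E$ is dominant, then $-Z\cdot E=d_i\deg(E\to C_i)>0$.
\item Otherwise $E$ is contracted by $Y\to\overline X_1$. Then $Z\cdot E=0$, and $K_Y\cdot E\geq0$ by the minimality of $Y$.
\end{itemize}

\para{2.2}{Proposition.}
{\em The cycle $\Delta=Z_K-(m-2)Z$ on $Y$ is effective. If $E$ dominates $C_i$, then $\Delta(E)=0$ if and only if $X_1$ is smooth at the general point of $C_i$.}

\pf Let $\omega$ be the Poincar\'e residue of $dx\wedge dy\wedge dz/f$. It has neither zeros nor poles on $X\setminus\{0\}$. So on any resolution, $Z_K(E)$ is the order of the pole of $\omega$ along $E$. In the chart of (2.1),
$$\frac{dx\wedge dy\wedge dz}{f}=t^{2-m}\,\frac{dt\wedge du\wedge dv}{F}.$$
Hence $\omega=t^{2-m}\omega_1$, where $\omega_1$ is the residue form of $X_1$, and $\Delta(E)$ is the order of the pole of $\omega_1$ along $E$.

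Suppose that $E$ dominates $C_i$. At a general point of $C_i$, choose a function $s$ of $u,v$ which restricts to a local coordinate on $C_i$. The slice $X_1\cap\{s=\mathrm{const}\}$ is a reduced plane curve germ. It is smooth exactly when $X_1$ is smooth at that point, and its normalization is the corresponding slice of $\overline X_1$. Up to a unit, $\omega_1=ds\wedge\eta$, where $\eta$ is the residue form of the slice. On each branch of a plane curve germ, the order of the pole of $\eta$ is the exponent of the conductor \cite[Ch.~IV]{Se}. This exponent is zero if the germ is smooth, and positive otherwise. This proves both assertions for dominant curves.

If $E$ is not dominant, then $\Delta\cdot E=-K_Y\cdot E\leq0$. So $\Delta\geq0$ by (1.2a). \done

\para{2.3}{Theorem.}
{\em Every isolated hypersurface singularity $X\subset\C^3$ of multiplicity $m\geq2$ satisfies
$$\nu_-(X)\leq m\leq\nu_+(X).$$}

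\pf Since $Z\geq\Zm$, (1.2b) gives $m=-Z^2\geq-\Zm^2$.

Let $E$ be an exceptional curve of $Y_0$. Its coefficients in $Z_K$ and in $\Zm$ do not change when we pass to its strict transform in $Y$. For $Z_K$ this holds because the coefficient is the order of the pole of $\omega$, and for $\Zm$ it follows from (1.2c). By (2.2),
$$Z_K(E)\geq(m-2)Z(E)\geq(m-2)\Zm(E).$$
\done

\para{2.4}{Example.}
The bounds can be far apart. The germs $x^3+y^7+z^{21}$ and $x^4+y^5+z^{20}$ have the same graph: one vertex of genus $6$ and self-intersection $-1$ (cf.\ \cite{MN}). Here $\nu_-=1$ and $\nu_+=13$. So the graph alone does not determine the multiplicity in general.

\subsection*{When the bounds are attained.}

\para{2.5}{Theorem.}
{\em If $f_m$ has a simple factor, then $m=\nu_+(X)$.}

\pf Suppose that $n_i=1$. At a general point of $C_i$ the functions $F$ and $t$ are part of a coordinate system. So $X_1$ is smooth there, and $t$ vanishes to order one along $C_i$. The curve $E\subset Y$ which dominates $C_i$ therefore has $Z(E)=1$. This forces $\Zm(E)=1$, and (2.2) gives $Z_K(E)=m-2$. By (2.3), it remains to show that $E$ is not contracted by $Y\to Y_0$.

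Assume that $E$ maps to a point $p\in Y_0$. The divisor on $Y$ of a general linear form $\ell$ is $Z+H$, where $H$ has no exceptional components. Since $H\cdot E=-Z\cdot E>0$, the image of $H$ in $Y_0$ passes through $p$. An exceptional curve of $Y_0$ also passes through $p$, because $X$ is singular and $p$ lies over the origin. The function $\ell$ vanishes on both curves, so it lies in the square of the maximal ideal of $p$. Its order along $E$ is then at least two, which contradicts $Z(E)=1$. \done

\para{2.6}{Definition.}
{\em Let $k\geq1$. We call $f$ {\em $k$-transversal} if $f_j=0$ for $m<j<m+k$, and if each component $C_i$ with $n_i\geq2$ contains at least $n_id_i$ smooth points of $C$ at which the curve $\{f_{m+k}=0\}$ is reduced, smooth and transversal to $C$.}

\smallskip
If $f_m$ is reduced, then $f$ is automatically $1$-transversal. For any $f_m$, the forms $f_{m+k}$ in a dense Zariski open set give $(m+k)d_i\geq n_id_i$ such points, by the theorems of Bertini and B\'ezout. Cases (c) and (d) of Theorem B mean that $f$ is $1$-transversal and $k$-transversal, respectively.

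\para{2.7}{Theorem.}
{\em If $f$ is $k$-transversal, then $Z=\Zm$ on $Y$, and hence $m=\nu_-(X)$. If $k=1$, then in addition $\Delta(E)=0$ for every dominant curve $E$, and $m=\nu_+(X)$.}

\pf {\bf Step 1. The curves over a multiple component.}
Fix $i$ with $n=n_i\geq2$, and put $d=d_i$, $\delta=\gcd(n,k)$ and $e=n/\delta$. Let $p\in C_i$ be one of the points in (2.6). Near $p$ we have
$$F=(\text{unit})\cdot g_i^{\,n}+t^k(f_{m+k}+t f_{m+k+1}+\cdots).$$
By transversality, there are local coordinates $(\xi,\zeta,t)$ in which
$$F=\xi^n-t^k\zeta.$$
This is a cyclic covering branched along a normal crossing, so its normalization is smooth or a Hirzebruch--Jung singularity (cf.\ \cite[\S2]{Ne}).

Explicitly, $\zeta=\xi^nt^{-k}$. In terms of the orders $(\alpha,\beta)$ of $(\xi,t)$, the normalization is the toric surface of the cone $\{\beta\geq0,\ n\alpha\geq k\beta\}$. The primitive generators of this cone are $(1,0)$ and $(k/\delta,e)$. There is one point over $p$ and one curve over $C_i=\{\xi=t=0\}$, namely the curve of the second ray. Along this curve $t$ has order $e$, and $\zeta$ restricts to the $\delta$-th power of the coordinate $\xi^et^{-k/\delta}$.

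Every curve which dominates $C_i$ has a point over $p$. So there is exactly one such curve $E_i$, and
$$Z(E_i)=e,\qquad -Z\cdot E_i=\delta d.$$
If $e\geq2$, the point over $p$ is singular. In the string which resolves it, let $A_p$ be the curve which meets $E_i$. Its vector forms a lattice basis together with $(k/\delta,e)$. Consequently $Z(A_p)$ is prime to $e$.

\smallskip\noindent{\bf Step 2. The fundamental cycle.}
Let $\lambda$ be the minimum of $\Zm(E)/Z(E)$ over the dominant curves, and put $D=\Zm-\lambda Z$. Then $D$ has non-negative coefficients on the dominant curves, and $D\cdot E=\Zm\cdot E\leq0$ on the others. By (1.2a), $D\geq0$.

Suppose that $\lambda<1$. A curve over a simple component has $Z(E)=1$, so the minimum is attained on a curve $E_i$ as in Step 1, with $e\geq2$. Thus $D(E_i)=0$ and $\lambda=w/e$ for an integer $w$ with $0<w<e$. For each of the points $p$, the number
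$$D(A_p)=\Zm(A_p)-\frac{w\,Z(A_p)}{e}$$
is a non-negative multiple of $1/e$ and is not an integer. Hence $D(A_p)\geq1/e$. There are at least $nd$ such points, so $D\cdot E_i\geq nd/e=\delta d$. Therefore
$$\Zm\cdot E_i=D\cdot E_i+\lambda Z\cdot E_i\geq(1-\lambda)\,\delta d>0,$$
which is impossible.

So $\lambda\geq1$, and $\Zm\geq Z$. It follows that $\Zm=Z$ and $m=-\Zm^2$.

\smallskip\noindent{\bf Step 3. The case $k=1$.}
The equation $\xi^n=t\zeta$ shows that $X_1$ is generically smooth along every multiple component. The same holds along the simple ones, as in (2.5). By (2.2), every dominant curve $E$ has $\Delta(E)=0$, that is, $Z_K(E)=(m-2)\Zm(E)$. Also $\Zm\cdot E=Z\cdot E<0$. By (1.2c), $\Zm$ is pulled back from $Y_0$, so $E$ is not contracted in $Y_0$. Hence $\nu_+\leq m$, and (2.3) gives equality. \done

\para{2.8}{Example.}
Take $f=x^2y^2+f_5$ with $f_5$ general. The graph consists of two adjacent $(-4)$-vertices, each carrying five $(-2)$-leaves, and all genera are zero. The cycle $\Zm$ has coefficient $2$ on the two central vertices and $1$ on the leaves, and $Z_K=2\Zm$. So $\nu_-=\nu_+=4$. Every hypersurface singularity with this graph has multiplicity four, although the initial form of $f$ is exceptional.

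\section{Zariski's question}

We now bring in the embedding. After recalling what a topological equivalence preserves, we prove Theorems A and B. Theorem C, which uses only the graph, comes last.

\subsection*{The link and the monodromy.}

\para{3.1}{-- The results we use.}
Let $L_X$ be the link of $X$, and let $\Lambda_j(f)$ be the Lefschetz number of the $j$-th power of the monodromy of $f$.

(1) If $f$ and $f'$ are topologically equivalent, then $L_X$ and $L_{X'}$ are homeomorphic (Saeki \cite{Sa}). Their monodromies on homology are conjugate up to inversion, so $\Lambda_j(f)=\Lambda_j(f')$ for all $j\geq1$ (L\^e \cite{Le}).

(2) One has $\Lambda_j(f)=0$ for $0<j<m$, and $\Lambda_m(f)=m\,\chi(\PP^2\setminus C)$ (A'Campo \cite{AC}).

(3) The link is a $3$-sphere only if $X$ is smooth (Mumford \cite{Mu}).

(4) The oriented link determines $\G(X)$. If the links of two normal surface singularities are homeomorphic by an orientation reversing map, then both are cyclic quotient singularities or both are cusp singularities (Neumann \cite{Nm}).

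From (1) and (2) we get, for topologically equivalent germs,
$$m(f)<m(f')\ \Longrightarrow\ \chi(\PP^2\setminus C)=0.\leqno(*)$$

\para{3.2}{Lemma.}
{\em Let $f$ and $f'$ be topologically equivalent, with $m(f)\neq m(f')$. Then both are singular, and $\G(X)\cong\G(X')$.}

\pf By (1) and (3) of (3.1), both are singular. By (4), it suffices to exclude the cases of two cyclic quotients and of two cusps.

A cyclic quotient singularity is rational, and a rational hypersurface singularity is a double point \cite{Ar}. So two cyclic quotients would have the same multiplicity.

For a cusp, the exceptional curve of $Y_0$ is a cycle of rational curves or a nodal rational curve, and $Z_K$ is reduced. Hence $\nu_+\leq3$. By (2.3) we may then assume that $m(f)=2$ and $m(f')=3$. If $f_2$ had rank at least two, $X$ would be of type $A_r$ by the splitting lemma, and would not be a cusp. So $C$ is a line and $\chi(\PP^2\setminus C)=1$, which contradicts $(*)$. \done

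\para{3.3}{Proof of Theorem A.}
Assume that $m=m(f)<m(f')$. By $(*)$, $\chi(\PP^2\setminus C)=0$. By (3.2) and (1.4), $\nu_+(X)=\nu_+(X')$. If $f_m$ had a simple factor, then (2.5) and (2.3) would give
$$m=\nu_+(X)=\nu_+(X')\geq m(f'),$$
a contradiction. So $f_m$ is exceptional. \done

\para{3.4}{Proof of Theorem B.}
Assume that $m(f')\neq m(f)$.

In case (a), the smaller of the two multiplicities is at most three. No exceptional form has such a degree, which contradicts Theorem A.

In the remaining cases, (3.2) and (1.4) give $\nu_\pm(X)=\nu_\pm(X')$. In cases (b) and (c), $f$ is $1$-transversal, so $\nu_-(X)=\nu_+(X)=m(f)$ by (2.7). Then (2.3), applied to $X'$, gives $m(f')=m(f)$.

In case (d), (2.7) and (2.3) give $m(f)=\nu_-(X')\leq m(f')$. Theorem A excludes a strict inequality, since $f_m$ is not exceptional. \done

\para{3.5}{Examples.}
For the germs
$$x^2y+y^N+z^N\quad(N\geq4),\qquad xyz(z^2-xy)+x^N+y^N+z^N\quad(N\geq6)$$
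one has $\chi(\PP^2\setminus C)=0$. So the Lefschetz number $\Lambda_m$ vanishes and does not detect the multiplicity. By (a) and (b), the multiplicities $3$ and $5$ are nevertheless topological invariants. The same holds after adding any terms of degree greater than $m$ which keep the singularity isolated.

In the other direction, the two germs of (2.4) have the same graph, and they are distinguished by $\Lambda_3$.

\subsection*{The tangent cone.}

\para{3.6}{Proof of Theorem C.}
The smooth case follows from (3.1)(3), so let $m\geq2$. By (3.1)(4), $\G(X)\cong\G(X')$. As in (3.4), $m(f')=m=\nu_-=\nu_+$.

We first show that $X_1'$ is normal. On $Y'$ we have $Z'\geq\Zm'$ and $-Z'^2=m=-\Zm'^2$. So $Z'=\Zm'$ by (1.2b).

If $Y'\to Y_0'$ were not an isomorphism, it would contract a $(-1)$-curve $E$. By (1.2c), $Z'\cdot E=0$, so $E$ would not be dominant. Then $K_{Y'}\cdot E\geq0$ by (2.1), which is absurd. Thus $Y'=Y_0'$, and in the same way $Y=Y_0$.

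On both sides, the dominant curves are now exactly the curves with $\Zm\cdot E<0$, and $\Delta=Z_K-(m-2)\Zm$. These data correspond under the bijection of (1.4). By (2.7), $\Delta$ vanishes on the dominant curves of $Y$, so $\Delta'$ vanishes on those of $Y'$. By (2.2), the surfaces $X_1$ and $X_1'$ have only isolated singularities. They are hypersurfaces in smooth threefolds, so they are normal.

We can now describe $C$ in terms of the graph. The minimal good resolution of $X$ maps to the normal surface $X_1$ with connected fibres, and it contracts exactly the curves with $\Zm\cdot E=0$. Hence $C$ is obtained from its exceptional set by collapsing to a point each connected component of the union of these curves. Each remaining curve $E_i$ maps birationally onto a component $C_i$, and
$$n_i=\Zm(E_i),\qquad d_i=-\Zm\cdot E_i.$$
The same description holds for $C'$.

The isomorphism of graphs is induced by an orientation preserving homeomorphism between the exceptional sets of the minimal good resolutions. This descends to a homeomorphism $C\to C'$ which preserves the $n_i$ and the $d_i$.

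Finally, the affine tangent cone is the cone over the circle bundle of $\mathcal O_C(-1)$. Topologically, this bundle is determined by its class in $H^2(C,\mathbb Z)$, that is, by the degrees $d_i$. So the affine tangent cones are homeomorphic. \done

\para{3.7}{Corollary.}
{\em Among isolated hypersurface singularities in $\C^3$, the oriented link determines whether the tangent cone is reduced. It also determines whether the singularity is superisolated, that is, whether $X_1$ is smooth.}

\pf The first statement is part of Theorem C. If $X_1$ is smooth and $m\geq2$, then $f_m$ is reduced, because a point of a multiple component at which $f_{m+1}$ vanishes would be singular on $X_1$. So (3.6) applies to any $f'$ with the same oriented link. All curves of $Y_0=X_1$ are dominant, hence so are all curves of $Y_0'$. The map from $Y_0'$ to the normal surface $X_1'$ is then finite and birational, so it is an isomorphism. \done

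\para{3.8}{-- What remains open.}
Suppose that $f$ and $f'$ form a counterexample to Zariski's question, with $m(f)<m(f')$. By the results above, $m(f)\geq4$, the form $f_m$ is exceptional, and $f$ is not $1$-transversal. Also $f'$ is not $k$-transversal for any $k$, since otherwise $m(f')=\nu_-\leq m(f)$. In particular, the tangent cone of $f'$ is not reduced.

The first undecided initial form is $x^2y^2$. Consider
$$f=x^2y^2+x^{2r}+y^{2r}+z^{2r},\qquad r\geq4.$$
Its graph has two $(-4)$-vertices of genus $r-1$, joined by two strings of $r-3$ vertices of self-intersection $-2$. Here $\Zm$ is reduced and $Z_K=r\Zm$. So (2.3) gives only $4\leq m(f')\leq r+2$ for an equivalent germ $f'$. For large $r$, we do not know whether $m(f')$ must be four.

\end{document}
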